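\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{THEOREM}{Theorem}
\renewcommand{\theTHEOREM}{\Alph{THEOREM}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Defn}[Theorem]{Definition}
\newtheorem{rem}[Theorem]{Remark}
\newcommand{\AB}{\mathcal{AB}}
\newcommand{\CB}{\mathcal{CB}}
\newcommand{\U}{\mathfrak U^{\imath}}
\newcommand{\C}{\mathcal C}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Brauer categorification via state sums]{Affine and cyclotomic Brauer categorification via state sums: the half-integral type $\operatorname{AIII}$ case}
\author{Claude}
\date{Autonomous unpublished manuscript}

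\begin{abstract}
Gao, Rui and Song proved that affine Brauer actions with half-integral spectrum give $2$-representations of the $\imath$-Kac--Moody $2$-category of type $\operatorname{AIII}$, and conversely. We give a short proof of both directions at once. We define a state sum on diagrams with at most one cycle, and show that the defining relations on either side amount to the vanishing of all combinations with state sum zero. Rescaling cups, caps and crossings turns one state sum into the other. The proof needs no basis theorem, no completion of either category and no computer algebra. The isomorphism of cyclotomic quotients and the grading on cyclotomic Brauer algebras follow.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Ariki \cite{Ar} expressed the decomposition numbers of cyclotomic Hecke algebras in terms of canonical bases. The isomorphism of Brundan--Kleshchev \cite{BK} and Rouquier \cite{Ro} supplied a grading on these algebras, and Brundan, Savage and Webster \cite{BSW1} extended it to a passage between Heisenberg actions and Kac--Moody actions. The underlying change of generators is easy to describe. One subtracts a polar term from the crossing, multiplies the resulting intertwiner by an invertible power series, and adds a new polar term.

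In types $B$, $C$ and $D$, the two sides are the affine Brauer category $\AB$ of Rui and Song \cite{RS} and the $2$-category $\U$ of Bao, Shan, Wang and Webster \cite{BSWW}. The latter has an inhomogeneous three-strand relation at the color $\frac12$, which is the main obstacle to a comparison. Put $I=\frac12+\mathbb Z$, and let $\U_+$ be the even component of $\U$. Our aim is a simple proof of the main theorem of Gao, Rui and Song \cite{GRS}. The terminology is recalled in Sections~2 and~3.

\begin{THEOREM}\label{A}
Let $\C$ be a locally Schurian category over $\mathbb C$.
\begin{enumerate}
\item An action of $\AB$ on $\C$ whose dot spectrum is $I$, or any subset of $I$, makes $\C$ a generalized nilpotent $2$-representation of $\U_+$. The finitely generated objects form a nilpotent $2$-subrepresentation. If $\C$ is locally finite Abelian, the whole $2$-representation is nilpotent.
\item If $\C$ is a $2$-representation of $\U_+$, then every nilpotent $2$-subrepresentation $\M$ carries an action of $\AB$ with dot spectrum contained in $I$.
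\end{enumerate}
\end{THEOREM}

The two constructions turn out to be inverse to each other, so the cyclotomic results of \cite{GRS} follow from universal properties. For $\mathbf u\in I^\ell$, let $B$ be the path algebra of the $\mathbf u$-admissible cyclotomic Brauer category. Let $Q$ be the path algebra of the corresponding cyclotomic quotient $\mathcal Q(\kappa)$ of $\U_+$; see Section~7, and Remark~\ref{exponent} for one convention.

\begin{THEOREM}\label{B}
The locally unital $\mathbb C$-algebras $B$ and $Q$ are isomorphic.
\end{THEOREM}

\begin{THEOREM}\label{C}
The $\mathbf u$-admissible cyclotomic Brauer algebra on $n$ strands is isomorphic to $\End_Q(\bigoplus_{\mathbf i\in I^n}1_{\mathbf i}Q)$, where almost all summands are zero. In particular, it is $\mathbb Z$-graded.
\end{THEOREM}

In \cite{GRS}, each relation of one category is expanded in the generators of the other. The three-strand relations then lead to ten rational-function identities, checked with Maple. Integral spectra are treated in \cite{GRSW}. Brundan, Savage and Webster \cite{BSW3} allow all spectra and all characteristics other than $2$. They realize $\AB$ as a dense monoidal subcategory of a category built from a completion of $\U$, and obtain the $\U$-action by continuity. Their method is carried over to the Kauffman category in \cite{GHRS}. For locally finite Abelian categories, \cite{BSW3} already shows that the two kinds of action are equivalent. What is offered here is thus a proof and not a new statement, and it covers only the half-integral case over $\mathbb C$.

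We never expand a relation of one category in the generators of the other. Instead, we formally write each crossing as an intertwiner plus its two smoothings, and evaluate the resulting states by the rules in Table~\ref{table}. In both categories, the defining relations say that a combination of small diagrams vanishes whenever its state sum does (Theorem~\ref{criterion}). The change of generators converts the rules in one column into those in the other, one state at a time. This transfers all relations, in both directions. The color $\frac12$ needs no separate treatment.

\begin{table}[ht]
\centering\small
\caption{The two state sums. The variables $a,b$ have colors $i,j$.}\label{table}
\begin{tabular}{@{}lll@{}}
\toprule
 & Affine Brauer & $\imath$-Kac--Moody\\
\midrule
Smoothing & $1/(a-b)$ & $\delta_{ij}/(a-b)$\\
Bigon & $1-(a-b)^{-2}$ & $\nu_{ij}(a-b-i+j)^{-c_{ij}}$\\
Curl & $0$ & $0$\\
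Circle & residue against a rational function & residue against its local factors\\
\bottomrule
\end{tabular}
\end{table}

Several ingredients are known. The three-term form of the crossing and the use of residues come from the seminormal representations of \cite{Na,AMR}; a related localization is used in \cite{BWW}. Summing over smoothings follows Kauffman \cite{Ka}. Rescaling cups and caps by the invertible part of a bubble series is done in \cite{BSW2,GRS}. Induction on the number of crossings is standard, and is also used in \cite{BSW3}. For Theorem~\ref{A} we quote three things: Nazarov's bubble identities, the unoriented presentation of $\U$ from \cite{BWW}, and basic properties of locally Schurian categories. All three are also used in \cite{GRS}, and none of them compares $\AB$ with $\U$.

Sections~2 and~3 give the two presentations. Section~4 matches the bubbles and weights. Section~5 introduces the state sum. Theorem~\ref{A} is proved in Section~6, and Theorems~\ref{B} and~\ref{C} in Section~7.

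\section{The affine Brauer category}

All categories and functors are $\mathbb C$-linear. Diagrams are read upward, strands are numbered from the left, and the object $V$ being acted on sits at the far right. For a diagram $D$, we write $x_rD$ for $D$ with a dot at its $r$th \emph{bottom} endpoint, and $z_rD$ for $D$ with a dot at its $r$th \emph{top} endpoint. Given a cup $\eta$, a cap $\ep$ and a crossing $T$, put
\[
e=\eta\ep,\qquad T_1=T\otimes1,\qquad T_2=1\otimes T,\qquad \Delta=T_1T_2T_1-T_2T_1T_2,
\]
and define $e_1,e_2$ in the same way as $T_1,T_2$.

\begin{Defn}[{\cite{RS}, normalized as in \cite{GRS,SW}}]
The strict monoidal category $\AB$ is generated by an object $E$ and morphisms $x\colon E\to E$, $\eta\colon\mathbf 1\to E^2$, $\ep\colon E^2\to\mathbf 1$ and $T\colon E^2\to E^2$, subject to
\begin{gather}
(\ep\otimes1)(1\otimes\eta)=1=(1\otimes\ep)(\eta\otimes1),\qquad(\ep\otimes1)T_2=(1\otimes\ep)T_1,\label{planar}\\
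(x_1+x_2)\ep=0,\qquad(z_1+z_2)\eta=0,\label{turn}\\
(x_1-z_2)T=(z_1-x_2)T=1-e,\label{slide}\\
\ep T=\ep,\qquad T^2=1,\qquad\Delta=0.\label{reid}
\end{gather}
\end{Defn}

The relations \eqref{planar} and the interchange law generate planar isotopy of undotted diagrams. The \emph{dot spectrum} of an action is the set of eigenvalues of $x$ on the objects $EL$ with $L$ simple. Set
\[
O(u)=u-\tfrac12+\sum_{r\ge0}\ep(1\otimes x^r)\eta\;u^{-r},\qquad\beta(u)=\frac{O(u)}u,\qquad q(a,b)=1-\frac1{(a-b)^2}.
\]
A subscript $V$ denotes evaluation on $V$, and $\End(V)$ acts on $E^nV$ through the functor $E^n$.

\begin{Lemma}[{\cite{Na}; see also \cite[Section~2]{SW}}]
In any $\AB$-module category,
\begin{equation}\label{bub}
\beta_V(u)\beta_V(-u)=q(u,-u),\qquad\beta_{EV}(u)=\beta_V(u)\,\frac{q(u,-x)}{q(u,x)}.
\end{equation}
\end{Lemma}

\section{The $\imath$-Kac--Moody $2$-category}

For $i,j\in I$, let $c_{ij}=2\delta_{ij}-\delta_{i,j+1}-\delta_{i,j-1}$. The weight lattice $X_\imath$ consists of the finitely supported integer sequences $\lambda=(\lambda_i)_{i\in I}$ with $\lambda_{-i}=-\lambda_i$. The simple roots are given by $(\alpha_j)_i=c_{ij}-c_{-i,j}$. Let $X_\imath^+$ be the set of $\lambda$ with $\sum_{i>0}\lambda_i$ even, and put $d_i(\lambda)=\lambda_i+\delta_{i,1/2}$.

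The $2$-category $\U$ has object set $X_\imath$ and generating $1$-morphisms $E_i\colon\lambda\to\lambda+\alpha_i$ for $i\in I$. For $i>0$, our $E_{-i}$ is the $F_i$ of \cite{BSWW,GRS}. The component $\U_+$ has object set $X_\imath^+$.

We use the presentation of Brundan, Wang and Webster \cite[Definition~3.5]{BWW}, which is identified with that of \cite{BSWW} in \cite[Theorem~3.8]{BWW}. We state it in full. We write $E_i$ for their $B_{-i}$, bend their curl relation, and shift all variables by their colors.

The generating $2$-morphisms are dots $y\colon E_i\to E_i$, cups $\eta'\colon1_\lambda\to E_{-i}E_i$, caps $\ep'\colon E_{-i}E_i\to1_\lambda$, crossings $T'\colon E_iE_j\to E_jE_i$, and fake bubbles. Put $x=i+y$ on $E_i$. We say that this variable has \emph{color} $i$, and that its negative has color $-i$. The bubbles are collected in Laurent series $\beta_i'(u)$ in $(u-i)^{-1}$. For $r\ge0$, the coefficient of $(u-i)^{-r-1}$ is $\ep'(1\otimes y^r)\eta'$, with right-hand strand of color $i$. The other coefficients are the fake bubbles. We write $\beta'(u)=\beta_i'(u)$ when $u$ has color $i$.

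The presentation involves nonzero scalars $\nu_{ij}$ and $\zeta_i(\lambda)$. We need only the following properties of them:
\begin{equation}\label{scalars}
\begin{gathered}
\nu_{ii}=-1,\qquad\nu_{ji}=\nu_{-i,-j}=(-1)^{c_{ij}}\nu_{ij},\\
(-1)^{d_{-i}(\lambda)}\zeta_i(\lambda)\zeta_{-i}(\lambda)=2^{-c_{i,-i}}\nu_{i,-i},\qquad\zeta_i(\lambda+\alpha_j)=\zeta_i(\lambda)\nu_{i,-j}/\nu_{ij}.
\end{gathered}
\end{equation}
Let $\bar\nu_{ij}=\nu_{ij}$ if $|i-j|=1$, and $\bar\nu_{ij}=0$ otherwise. For variables $a,b$ of colors $i,j$, put
\[
\chi'(a,b)=\delta_{ij},\qquad q'(a,b)=\nu_{ij}(a-b-i+j)^{-c_{ij}},\qquad p(a,b)=(1-\delta_{ij})\,q'(a,b).
\]
If $a_1,\dots,a_n$ all have color $i$, let $\beta'[a_1,\dots,a_n]$ be the coefficient of $(u-i)^{-1}$ in $\beta_i'(u)/\prod_r(u-a_r)$. If their colors differ, let it be $0$.

The defining relations are the primed versions of \eqref{planar}, \eqref{turn} and \eqref{bub}, together with
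\begin{gather}
\beta_i'(u)1_\lambda=\zeta_i(\lambda)\,b_i(u),\qquad b_i(u)=(u-i)^{d_i(\lambda)}+\text{lower powers of }u-i,\label{monic}\\
(x_1-z_2)T'=(z_1-x_2)T'=\chi'(x_1,x_2)-\chi'(z_2,x_1)\,e',\label{slide'}\\
\ep'T'=\beta'[x_1]\,\ep',\qquad T'^{\,2}=p(x_1,x_2)+\beta'[x_1,z_1]\,e',\label{reid'}
\end{gather}
and, as $2$-morphisms $E_iE_jE_l\to E_lE_jE_i$,
\begin{equation}\label{braid'}
\Delta'=\delta_{il}\bar\nu_{ij}-\bar\nu_{jl}\,e_2'e_1'-\bar\nu_{ji}\,e_1'e_2'+\beta'[x_1,z_1,x_3]\,e_1'-\beta'[-x_1,x_2,z_2]\,e_2'.
\end{equation}
Each $\beta'$ sits in the region just above the cap, and diagrams with incompatible colors are zero. The inhomogeneous relation of \cite{BSWW} is the case $i=l=-j=-\frac12$ of \eqref{braid'}. The second line of \eqref{scalars} says that the leading coefficients in the primed version of \eqref{bub} agree. The $2$-category is graded, with $\deg y=2$.

\begin{Defn}[\cite{GRS}]\label{nil}
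Consider two conditions on an object $V$ of a weight category of a $2$-representation:
\begin{enumerate}
\item[(a)] $E_iV=0$ for almost all $i\in I$;
\item[(b)] $y$ is nilpotent on every $E_iV$.
\end{enumerate}
The $2$-representation is \emph{generalized nilpotent} if both hold for all finitely generated $V$. It is \emph{nilpotent} if, in addition, (a) holds for all $V$. A \emph{nilpotent $2$-subrepresentation} is a full replete additive subcategory $\M=\bigoplus_\lambda\M_\lambda$, stable under the $E_i$, whose objects all satisfy (a) and (b).
\end{Defn}

\section{Eigenspaces, weights and bubbles}

\subsection{Frames and functions}
We first isolate the data that the two kinds of action share.

\begin{Defn}
A \emph{frame} is an additive category $\N=\bigoplus_{\lambda\in X_\imath^+}\N_\lambda$ with functors $E_i\colon\N_\lambda\to\N_{\lambda+\alpha_i}$ and natural endomorphisms $x$ of the $E_i$. For each $V$, we require that almost all $E_iV$ vanish and that $x-i$ is nilpotent on $E_iV$. We put $E=\bigoplus_{i\in I}E_i$, and write $Z_V$ for the center of $\End(V)$.
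\end{Defn}

Let $Z$ be a commutative $\mathbb C$-algebra. A \emph{function} of $a_1,\dots,a_n$ over $Z$ is an element of
\[
\prod_{\mathbf i\in I^n}Z[[a_1-i_1,\dots,a_n-i_n]],
\]
that is, one power series for each choice of colors. In a frame, functions over $Z_V$ can be evaluated at the dots on $E^nV$. Each $a_r$ is a unit, since $0\notin I$. For $r\ne s$, the elements $a_r\pm a_s$ are not zero divisors, and a function that vanishes at $a_r=\pm a_s$ is divisible by $a_r\mp a_s$.

If $b$ has color $j$, then
\begin{equation}\label{factor}
q(u,b)=\prod_{i\in I}(u-b-i+j)^{-c_{ij}},\qquad u^2q(u,-u)=\prod_{i\in I}(u-i)^{-c_{i,-i}}.
\end{equation}
When $u$ has color $i$, the $i$th factors are scalar multiples of $q'(u,b)$ and $q'(u,-u)$, and the other factors are units. Hence $w=q'/q$ is an invertible function. Each of $q,q',w$ is unchanged by $(a,b)\mapsto(b,a)$ and by $(a,b)\mapsto(-a,-b)$. On equal colors, $w(a,b)=1/(1-(a-b)^2)$.

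\subsection{Weights}
Consider the ring $Z[u,(u-i)^{-1}:i\in I]$. Let $\Gamma$ be the group of its elements of the form $(1+N)\prod_i(u-i)^{d_i}$, where the product is finite and $N$ is nilpotent and vanishes at $\infty$. Let $\Gamma_i=\Gamma\cap Z[(u-i)^{\pm1}]^\times$. Then
\begin{equation}\label{gamma}
\Gamma=\bigoplus_{i\in I}\Gamma_i.
\end{equation}
Indeed, the exponents $d_i$ are read off modulo nilpotents, and factoring $1+N$ amounts to expanding $\log(1+N)$ in partial fractions. This recipe is natural in $Z$.

For $\lambda\in X_\imath$, put
\begin{equation}\label{Olambda}
O_\lambda(u)=\prod_{i\in I}(u-i)^{d_i(\lambda)}=(u-\tfrac12)\prod_{i>0}\Bigl(\frac{u-i}{u+i}\Bigr)^{\lambda_i}.
\end{equation}
Thus $\lambda\in X_\imath^+$ if and only if $O_\lambda(0)=-\frac12$.

Suppose that $\AB$ acts on an idempotent complete additive category, and that on each $EV$ the dot is killed by a polynomial with roots in $I$. Let $E_iV$ be its generalized $i$-eigenspace. Then
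\begin{equation}\label{rational}
O_V(u)=u-\tfrac12+u\,\ep\bigl(1\otimes(u-x)^{-1}\bigr)\eta
\end{equation}
is a rational function over $Z_V$ with poles in $I$. Say that $V$ has \emph{weight} $\lambda$ if $O_V/O_\lambda-1$ is nilpotent. In that case $O_V\in\Gamma$.

\begin{Lemma}\label{weights}
There are no nonzero maps between objects of different weights. If $V$ has weight $\lambda$, then $E_jV$ has weight $\lambda+\alpha_j$. If $\dim Z_V<\infty$, then $V$ is a finite direct sum of objects with weights in $X_\imath^+$.
\end{Lemma}

\begin{proof}
The coefficients of $O$ are natural endomorphisms, and their eigenvalues determine the weight. This gives the first claim. The second follows from \eqref{bub} and \eqref{factor}. For the third, we may assume that $Z_V$ is local. The reduction $\bar O\in\mathbb C(u)$ of $O_V$ is monic, has its poles in $I$, and satisfies $\bar O(u)\bar O(-u)=\frac14-u^2$. So its zeros lie in $I$ too, and $\bar O=O_\lambda$ for some $\lambda$. By \eqref{rational}, $\bar O(0)=-\frac12$, so $\lambda\in X_\imath^+$.
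\end{proof}

\subsection{Matching the bubbles}
Fix a frame. A \emph{Brauer datum} is a natural family $\beta_V=O_V/u$ satisfying \eqref{bub}, where $O_V$ lies in the group $\Gamma$ over $Z_V$ and has exponents $d_i(\lambda)$ for $V\in\N_\lambda$. An \emph{$\imath$-datum} is a natural family $\beta'_{i,V}\in Z_V[(u-i)^{\pm1}]$ satisfying \eqref{monic} and the primed version of \eqref{bub}, such that on each $V$ almost all $b_i$ equal $1$.

An $\AB$-action in which the objects of $\N_\lambda$ have weight $\lambda$ provides a Brauer datum. A $\U_+$-action provides an $\imath$-datum, because $b_i=1$ on $V$ whenever $E_iV=0$ and $d_i(\lambda)=0$.

\begin{Lemma}\label{data}
The formula $O=\prod_ib_i$ gives a bijection between $\imath$-data and Brauer data. For corresponding data, $O_V(0)=-\frac12$, and $\theta_V=\beta_V'/\beta_V$ is an invertible function of $u$ satisfying
\begin{equation}\label{theta}
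\theta_V(u)\theta_V(-u)=w(u,-u),\qquad\theta_{EV}(u)=\theta_V(u)\,\frac{w(u,-x)}{w(u,x)}.
\end{equation}
\end{Lemma}

\begin{proof}
In an $\imath$-datum, the first identity of \eqref{bub} makes $(u-i)^{-d_i(\lambda)}b_i$ a unit of the polynomial ring $Z_V[(u-i)^{-1}]$. Its nonconstant coefficients are therefore nilpotent, so $b_i\in\Gamma_i$. By \eqref{gamma}, giving the $b_i$ is the same as giving $O$, and this respects naturality in $V$.

By \eqref{factor}, the primed identities \eqref{bub} at the color $i$ are, up to scalars, the $\Gamma_i$-components of the unprimed identities written in terms of $O$. The scalars take care of themselves, since the leading coefficients agree in both sets of identities: by \eqref{scalars} in one, and because $\sum_id_i(\lambda)=1$ in the other. This proves the bijection.

Next, $O_V(0)+\frac12$ is nilpotent by \eqref{Olambda}, and $O_V(0)^2=\frac14$ by \eqref{bub}. Hence $O_V(0)=-\frac12$. At the color $i$ we have $\theta_V=\zeta_i(\lambda)\,u\prod_{j\ne i}b_j^{-1}$, a unit of $Z_V[[u-i]]$. Dividing the two versions of \eqref{bub} gives \eqref{theta}.
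\end{proof}

\section{The defining relations as a state sum}

Fix a frame and a pair of corresponding data. Put $\chi=1$ on the Brauer side. This section treats the two sides together and drops the primes, so $(\chi,q,\beta)$ may also stand for $(\chi',q',\beta')$. Set
\[
k(a,b)=\frac{\chi(a,b)}{a-b},\qquad\text{so that}\qquad k(a,b)=-k(b,a)=k(-b,-a).
\]
For an expression $F$ in $u$ and further variables $a_r$ of colors $i_r$, let $\Res F$ be the sum over $i\in I$ of the coefficients of $(u-i)^{-1}$, computed in $Z_V((u-i))[[a_1-i_1,\dots,a_n-i_n]]$. All such sums below are finite.

A \emph{triple} is a choice of natural transformations $\eta,\ep,T$ satisfying \eqref{turn}. By \emph{the relations} we mean the circle relation
\begin{equation}\label{circle}
\ep\bigl(1\otimes f(x)\bigr)\eta=\Res f(u)\beta(u)\qquad\text{for all functions }f,
\end{equation}
the isotopy relations \eqref{planar}, and either \eqref{slide}--\eqref{reid} or \eqref{slide'}--\eqref{braid'}.

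A triple satisfying the relations is the same thing as an action with bubble series $\beta$. On the $\imath$-side, \eqref{circle} is the definition of the polar part of $\beta$, and \eqref{turn} and \eqref{slide'} force the generators to have the prescribed colors. On the Brauer side, \eqref{circle} is equivalent to \eqref{rational}, because $\beta-1+\frac1{2u}$ is the sum of its principal parts at the points of $I$.

\subsection{Small diagrams}
View a diagram built from $\eta,\ep,T$ as a graph whose inner vertices are the crossings. Call it \emph{small} if it has at most six endpoints and at most one cycle, a circle counting as a cycle. Smoothing a crossing, that is, replacing it by $1$ or $e$, preserves smallness.

The cycle of a small diagram bounds a face. This face has at most three corners, since a connected diagram with one cycle and $c$ crossings has $2c$ endpoints. So a small diagram either contains a circle, a curl or a bigon, or else it is \emph{reduced}: a forest, or a triangle formed by three strands. For each matching $M$ of the endpoints, fix a reduced diagram $D_M$. It is unique up to isotopy, except that the triangle has two forms, related by the braid move.

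Each directed edge carries a variable. It stands for the dot where the edge runs upward and for minus the dot where it runs downward. Reversing the direction changes its sign. Fix an object $V$. A \emph{combination} is a formal finite sum $\sum fD$, where the $D$ are small diagrams with the same endpoints and $f$ is a function over $Z_V$ of the edge variables of $D$. Any triple assigns to a combination its \emph{value}, a morphism $E^mV\to E^nV$. A coefficient involving $\beta$ in another region is regarded as a function over $Z_V$ by moving it to the right with \eqref{bub}.

\subsection{The state sum}
We expand each crossing according to the formal rule
\begin{equation}\label{expand}
T\ \rightsquigarrow\ \mathsf X+k(x_1,x_2)\,1+k(z_2,x_1)\,e,
\end{equation}
where $\mathsf X$ is a crossing through which variables pass freely. Thus a \emph{state} $S$ of $D$ is obtained by keeping or smoothing each crossing, and it has one variable on each strand. Both smoothings have the same description: direct the two arcs in parallel and take $k(\text{left variable},\text{right variable})$.

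For a region $R$ of a state, put
\begin{equation}\label{region}
\beta_R(u)=\beta_V(u)\prod_a\frac{q(u,-a)}{q(u,a)}.
\end{equation}
The product is over the strands met by a path from the rightmost region to $R$, each directed so that the path crosses it from right to left. It is independent of the path, since the factors for $a$ and $-a$ cancel.

\begin{Defn}
Let $S$ be a state of $fD$, and let $F$ be the product of $f$ and the coefficients of the smoothings. The \emph{contribution} of $S$ is
\begin{itemize}
\item $F$, if $S$ is reduced;
\item $F\,q(a,b)$, if $S$ has a bigon whose sides, directed in parallel, carry $a$ and $b$;
\item $0$, if $S$ has a curl;
\item $\Res F\beta_R(u)$, if $S$ has a circle lying in the region $R$ and carrying $u$ when directed counterclockwise.
\end{itemize}
Let $\sigma_M(fD)$ be the sum of the contributions of the states with matching $M$, and extend $\sigma_M$ additively. A combination $L$ is \emph{null} if $\sigma_M(L)=0$ for all $M$. We write $L\equiv L'$ if $L-L'$ is null.
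\end{Defn}

Here $\sigma_M$ takes values in the ring of functions of the strand variables of $M$, with the elements $a\pm b$ inverted for distinct strands. No denominator vanishes. Indeed, if both arcs of a smoothing lie on one strand, that strand runs around the cycle of $D$, leaving and returning along adjacent edges. The coefficient is then $k(a,-a)$, and $2a$ is a unit. The definition is invariant under isotopy and under reflection in a horizontal line.

\begin{Lemma}\label{null}
Each of the relations is null. It remains null inside a larger diagram, multiplied by a function of the surrounding edges, provided the resulting diagrams are small.
\end{Lemma}

\begin{proof}
For \eqref{planar} and \eqref{circle}, this is built into the definition. For the dot slides \eqref{slide} and \eqref{slide'}, fix the choices at all other crossings and multiply \eqref{expand} by $x_1-z_2$ or $z_1-x_2$.

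In the remaining relations, the diagrams on the left are connected and contain the only cycle. A state of the surroundings therefore prolongs their strands without joining any two, and contributes a factor common to all terms. So it suffices to treat the bare relations, with $\beta$ replaced by a series of the form \eqref{region}. On the Brauer side, such a series still equals $1$ at $\infty$ and has residue $-\frac12$ at $0$. The residue theorem gives, on that side,
\begin{equation}\label{residues}
\Res\frac{\beta(u)}{u-a}=1-\frac1{2a},\qquad\Res\frac{\beta(u)}{(u-a)(u-b)}=\frac1{2ab}.
\end{equation}
On the $\imath$-side we use instead that $k(a,-a)=0$.

\emph{The curl.} The state sum of $\ep T$ is $k(x_1,-x_1)+\Res k(u,x_1)\beta(u)$. This is $1$ on the Brauer side and $\beta[x_1]$ on the $\imath$-side.

\emph{The bigon.} In $T^2$, the two states with the crossed matching cancel, as $k$ is antisymmetric. The identity matching receives $q+k^2$, which is $1$ or $p$, respectively. The matching $e$ receives
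\[
k(-z_1,x_1)\bigl(k(x_1,-x_1)+k(z_1,-z_1)\bigr)+\Res k(u,x_1)k(u,z_1)\beta(u).
\]
This is $0$ on the Brauer side, by \eqref{residues}, and $\beta[x_1,z_1]$ on the $\imath$-side.

\emph{The triangle.} Write the braid relation as $\Delta=C$. On the $\imath$-side, \eqref{slide'} lets colors pass through crossings, and we work with the component $E_iE_jE_l\to E_lE_jE_i$. Slide a dot from the bottom left to the top right in both terms of $\Delta$. The two error terms of shape $T_1T_2$ cancel, and so do the isotopic terms $T_1e_2T_1$ and $T_2e_1T_2$. After an isotopy, what remains is
\begin{equation}\label{key}
(x_1-z_3)\Delta\equiv\chi(x_1,x_3)(T_1^2-T_2^2)-T_1^2e_2e_1+e_2e_1T_2^2.
\end{equation}
Apply the bigon relation to the right side. On the Brauer side we get $0$. On the $\imath$-side we get the following terms.
\[
\begin{array}{c|c|c}
\text{diagram}&\text{coefficient}&x_1-z_3\\ \hline
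1&\delta_{il}\bigl(p(x_1,x_2)-p(x_3,x_2)\bigr)&x_1-x_3\\
e_2e_1&p(x_2,x_3)-p(z_2,x_3)&z_2-x_2\\
e_1e_2&0&0\\
e_1&\beta[x_1,z_1]-\beta[x_3,z_1]&x_1-x_3\\
e_2&\beta[-x_1,x_2]-\beta[z_2,x_2]&x_1+z_2
\end{array}
\]
For variables of one color, $\beta[a,b]-\beta[c,b]=(a-c)\beta[a,b,c]$. So in each row the middle entry is the last entry times the corresponding coefficient in \eqref{braid'}.

On both sides, then, $(x_1-z_3)(\Delta-C)$ is null. Reflection in a horizontal line permutes the braid relations, so $(z_1-x_3)(\Delta-C)$ is null as well. One of these two factors is invertible in the target of $\sigma_M$, unless $M$ is the matching of the triangle. For that matching, $\sigma_M(\Delta-C)=1-1=0$.
\end{proof}

\begin{Theorem}\label{criterion}
A triple satisfies the relations if and only if every null combination, over every object $V$, has value zero.
\end{Theorem}

\begin{proof}
One implication is Lemma~\ref{null}. Conversely, suppose the relations hold. By the same lemma, rewriting a combination with them changes neither its value nor its state sum. We claim that every combination can be rewritten as $\sum_Mf_MD_M$, where $f_M$ involves only one chosen edge on each strand of $D_M$.

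Use induction on the number of crossings. If $a,b$ are the variables on consecutive edges of a strand, then $f-f|_{a=b}$ is divisible by $a-b$. So the dot slides replace $a$ by $b$, modulo diagrams with fewer crossings. We can thus clear the variables from a curl or a bigon, and then remove it by its relation. A circle is removed by \eqref{circle}. A reduced diagram is brought to the required form by dot slides, isotopy and at most one braid relation. This proves the claim.

Now suppose the combination is null. If some $f_M$ were nonzero, choose such an $M$ for which $D_M$ has the most crossings. Smoothing lowers the number of crossings, so applying $\sigma_M$ would give $f_M=0$. Hence all $f_M$ vanish, and the value is zero.
\end{proof}

\section{From affine Brauer actions to $\imath$-Kac--Moody $2$-representations and back}

We restore the primes, writing $k,\sigma$ for the Brauer side and $k',\sigma'$ for the $\imath$-side.

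\subsection{The change of generators}
For $a,b$ of positive colors $i,j$, put
\[
h(a,b)=\begin{cases}w(a,b)&i<j,\\ (1+a-b)^{-1}&i=j,\\ 1&i>j.\end{cases}
\]
Then $h(a,b)h(b,a)=w(a,b)$. Define an invertible function $g$ on all colors by setting, for such $a,b$,
\begin{equation}\label{g}
g(a,b)=g(b,-a)=g(-a,-b)=h(a,b),\qquad g(-b,a)=\frac{w(a,-b)}{h(b,a)}.
\end{equation}
Inspecting the four sign patterns gives, for all colors,
\begin{equation}\label{gprop}
\begin{gathered}
g(a,a)=1,\qquad g(a,b)g(b,a)=w(a,b),\\
\frac{g(-u,a)}{g(a,u)}=\begin{cases}w(u,-a)/w(u,a)&\text{if $u$ has positive color,}\\ 1&\text{if $u$ has negative color.}\end{cases}
\end{gathered}
\end{equation}
Let $\theta$ be as in Lemma~\ref{data}. Write $\theta=\theta^+\theta^-$, where $\theta^+$ is $1$ on negative colors and $\theta^-$ is $1$ on positive colors. Given a triple $(\eta,\ep,T)$, define
\begin{equation}\label{change}
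\begin{gathered}
\eta'=\theta^-(z_2)\,\eta,\qquad\ep'=\theta^+(x_2)\,\ep,\\
T'=g(x_1,x_2)\,T+(k'-gk)(x_1,x_2)\,1+H\,e,\\
H=k'(z_2,x_1)\,\theta^-(z_2)\,\theta^+(-x_1)-k(z_2,x_1)\,g(x_1,-x_1).
\end{gathered}
\end{equation}
The coefficients have no poles. For $k'-gk$, this holds because $g(a,a)=1$. For $H$, we need $\theta^-(a)\theta^+(-a)=g(a,-a)$. By \eqref{theta} and \eqref{g}, both sides are $1$ if $a$ has positive color and $w(a,-a)$ otherwise. So \eqref{change} is again a triple.

The formula for $T'$ can be remembered as
\[
T'-k'(x_1,x_2)-k'(z_2,x_1)\,e'=g(x_1,x_2)\bigl(T-k(x_1,x_2)-k(z_2,x_1)\,e\bigr).
\]
In particular, \eqref{change} is a bijection on triples. Its inverse has the same form, with $k,k'$ exchanged and $w,g,\theta$ inverted.

\subsection{Comparing the state sums}
Define $\theta_R$ as in \eqref{region}, with $\theta$ and $w$ in place of $\beta$ and $q$. Then $\theta_R\beta_R=\beta_R'$. For a state $S$, let $W(S)$ be the product of $g(x_1,x_2)$ over its crossings, $\theta_R^+(x_2)$ over its caps, and $\theta_R^-(z_2)$ over its cups. Here the variables are those at the generator in question, and $R$ is the region to its right.

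\begin{Lemma}\label{W}
The function $W(S)$ is invariant under isotopy and the braid move. Undoing a bigon with parallel variables $a,b$ divides it by $w(a,b)$. Deleting a counterclockwise circle with variable $u$ from a region $R$ divides it by $\theta_R(u)$.
\end{Lemma}

\begin{proof}
The interchange law preserves $W$, because $\theta_R$ depends only on the region. In a zigzag, the two factors are either both $1$, or are $\theta_R(a)$ and $\theta_R(-a)/w(a,-a)$. Their product is $1$ by \eqref{theta}. Give the last relation of \eqref{planar} the bottom variables $(-u,a,u)$. The two crossings contribute $g(a,u)$ and $g(-u,a)$, and the two caps lie on opposite sides of the strand $a$. The last identity of \eqref{gprop} says that the two products agree. This proves isotopy invariance.

Both sides of the braid move give $\prod_{r<s}g(x_r,x_s)$. A bigon in standard position gives $g(a,b)g(b,a)=w(a,b)$. A circle in standard position gives $\theta_R^+(u)\theta_R^-(u)=\theta_R(u)$.
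\end{proof}

\begin{Theorem}\label{core}
On any frame, Lemma~\ref{data} and \eqref{change} give a bijection between
\begin{enumerate}
\item actions of $\AB$ with generating functor $E$ and dot $x$, in which the objects of $\N_\lambda$ have weight $\lambda$;
\item actions of $\U_+$ with generating functors $E_i$ and dots $x-i$.
\end{enumerate}
A functor of frames that commutes with one action commutes with the other.
\end{Theorem}

\begin{proof}
By Lemma~\ref{data}, we may fix corresponding data. Let $L$ be a combination. Substitute \eqref{change} for its generators, and move each $\theta$ to the rightmost region by \eqref{theta}. This gives a combination $L^\sharp$ whose value on $(\eta,\ep,T)$ is the value of $L$ on $(\eta',\ep',T')$. We claim that
\begin{equation}\label{covariance}
\sigma_M(L^\sharp)=W(D_M)\,\sigma_M'(L).
\end{equation}

Take $L=fD$. Applying \eqref{expand} to the formula for $T'$ gives
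\[
g(x_1,x_2)\,\mathsf X+k'(x_1,x_2)\,1+k'(z_2,x_1)\,\theta^-(z_2)\,\theta^+(x_2)\,e.
\]
Hence $\sigma_M(L^\sharp)$ is a sum over the states $S$ of $D$, in which $F$ is replaced by $W(S)\,f\prod k'$, while bigons and circles are still evaluated with $q$ and $\beta_R$. States with a curl contribute nothing. By Lemma~\ref{W}, the ratio $W(S)/W(D_M)$ is $1$, $w(a,b)$ or $\theta_R(u)$, according as $S$ is reduced, has a bigon or has a circle. Since $wq=q'$ and $\theta_R\beta_R=\beta_R'$, the identity \eqref{covariance} holds state by state.

Suppose that $(\eta,\ep,T)$ satisfies the Brauer relations. If $L$ is null for $\sigma'$, then $L^\sharp$ is null for $\sigma$, so it has value zero by Theorem~\ref{criterion}. By the same theorem, $(\eta',\ep',T')$ satisfies the relations of $\U_+$. The converse is the same argument applied to the inverse of \eqref{change}. The last assertion holds because \eqref{gamma} and \eqref{change} express each set of generators through the other by formulas that such a functor preserves.
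\end{proof}

\subsection{Proof of Theorem~\ref{A}}
A locally Schurian category is equivalent to the category of locally finite-dimensional modules over a locally unital, locally finite-dimensional algebra. We use the following standard facts; see \cite[Section~2]{BD}. Every object is the directed union of its finitely generated subobjects. A nonzero finitely generated object has a simple quotient and a finite-dimensional endomorphism algebra. A functor with a two-sided adjoint is exact and preserves directed unions and finitely generated objects. Natural transformations between such functors, and identities between them, therefore extend uniquely from the finitely generated subobjects of $V$ to $V$.

(1) The functor $E$ is self-adjoint. If $V$ is finitely generated, so is $EV$, and it is a finite sum of generalized eigenspaces $E_iV$ with $i\in\mathbb C$. If $E_iV\ne0$, it has a simple quotient $L$. Adjunction and \eqref{turn} give $E_{-i}L\ne0$, so $i\in I$. By Lemma~\ref{weights}, the finitely generated objects form a frame. Theorem~\ref{core} gives an action of $\U_+$ on it.

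Applying the weight decomposition to the projective generators splits the underlying algebra. Hence $\C=\prod_{\lambda\in X_\imath^+}\C_\lambda$ with each $\C_\lambda$ locally Schurian. The action extends to $\C$ by directed unions. Conditions (a) and (b) of Definition~\ref{nil} hold for all finitely generated objects, and in the locally finite Abelian case every object is finitely generated.

(2) Let $\N\subseteq\C$ be the full subcategory of finitely generated subobjects of objects of $\M$. Since $E_i$ and $E_{-i}$ are biadjoint, $\N$ is stable under the $E_i$ and inherits (a) and (b). So it is a frame with $x=i+y$, and Theorem~\ref{core} gives an action of $\AB$ on it. For $V\in\M$, the sum $EV=\bigoplus_iE_iV$ is finite and lies in $\M$. The generators and relations extend to $V$ by directed unions. As $\M$ is full, this is an action on $\M$. The only eigenvalue of $x$ on $E_iV$ is $i$, so the spectrum lies in $I$. \qed

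\begin{rem}
The proof of (2) also applies to the whole product $\C=\prod_\lambda\C_\lambda$ when it is nilpotent or generalized nilpotent. Take for $\N$ all finitely generated objects. The sum $\bigoplus_iE_iV$ exists in $\C$, because $\Hom(P,E_iV)=\Hom(E_{-i}P,V)$ vanishes for almost all $i$ when $P$ is finitely generated projective.
\end{rem}

\section{The cyclotomic isomorphism}

Fix $\mathbf u=(u_1,\dots,u_\ell)\in I^\ell$, and write $m(u)=\prod_r(u-u_r)=\prod_{i\in I}(u-i)^{m_i}$. Define $\kappa\in X_\imath$ by
\[
O_\kappa(u)=\Bigl(u-\frac{(-1)^\ell}2\Bigr)\prod_{r=1}^\ell\frac{u+u_r}{u-u_r}.
\]
Since $O_\kappa(0)=-\frac12$, we have $\kappa\in X_\imath^+$.

The $\mathbf u$-admissible cyclotomic Brauer category $\CB_{\mathbf u}$ is the $\AB$-module category generated by one object $P$, subject to
\begin{equation}\label{cyc}
m(x)=0\ \text{ on }EP,\qquad O_P=O_\kappa.
\end{equation}
The cyclotomic quotient $\mathcal Q(\kappa)$ is the additive $2$-representation of $\U_+$ generated by one object $P'$ of weight $\kappa$, subject to
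\begin{equation}\label{cyc'}
y^{m_i}=0\ \text{ on }E_iP',\qquad b_i=(u-i)^{d_i(\kappa)}\ \text{ on }P'\qquad(i\in I).
\end{equation}
These relations are homogeneous, so $\mathcal Q(\kappa)$ is graded. The two path algebras are $B=\bigoplus_{r,s}\Hom(E^rP,E^sP)$ and $Q=\bigoplus_{\mathbf i,\mathbf j}\Hom(E_{\mathbf i}P',E_{\mathbf j}P')$, where $\mathbf i,\mathbf j$ run over words in $I$. We write $1_{\mathbf i}$ for the identity of $E_{\mathbf i}P'$.

\begin{rem}\label{exponent}
For even $\ell$, the exponent printed in \cite[(8.8)]{GRS} at the color $-\frac12$ is $m_{-1/2}+1$. That choice gives the quotient attached to $(\mathbf u,-\frac12)$, which has the same $\kappa$. We use the corrected exponent, as recorded in \cite[Introduction]{GHRS}.
\end{rem}

\begin{Lemma}\label{finite}
The category $\mathcal Q(\kappa)$ is a frame. So is the additive category $\mathcal B$ obtained from $\CB_{\mathbf u}$ by adjoining the generalized eigenspaces $E_{\mathbf i}P$.
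\end{Lemma}

\begin{proof}
We treat both cases together, dropping primes, and use induction on the number of strands. Suppose that a polynomial $f$ with roots in $I$ kills the dot on any strand next to $V$. On two strands next to $V$, put
\[
\phi=(z_1+z_2)\bigl((z_1-z_2)T-\chi(x_1,x_2)\bigr).
\]
The first factor kills $e$. The dot slides and the bigon relation therefore give
\[
z_1\phi=x_2\phi,\qquad\phi^2=-(x_1+x_2)^2(x_1-x_2)^2q(x_1,x_2).
\]
Since $f(z_1)\phi=f(x_2)\phi=0$, the polynomial $f(x_1)(x_1^2-x_2^2)^2q(x_1,x_2)$ acts as zero. Restrict to the summand on which $x_2-j$ is nilpotent, and set $x_2=j$. We obtain a nonzero polynomial in $x_1$, with roots in $I$, that acts nilpotently.

For $\CB_{\mathbf u}$ this completes the induction, and Lemma~\ref{weights} supplies the weights. For $\mathcal Q(\kappa)$, we have a polynomial relation for $y_1=x_1-i$ on $E_iE_jV$, with nonzero constant term for almost all $i$. By the grading, its lowest term vanishes. So $y_1$ is nilpotent, and $E_iE_jV=0$ for almost all $i$.
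\end{proof}

\begin{proof}[Proof of Theorems~\ref{B} and~\ref{C}]
By Lemma~\ref{finite} and Theorem~\ref{core}, each of $\mathcal B$ and $\mathcal Q(\kappa)$ carries both actions. For an object of weight $\kappa$ in a frame, the conditions \eqref{cyc} and \eqref{cyc'} are equivalent, by \eqref{gamma}. The universal properties thus give functors in both directions, exchanging $E_{\mathbf i}P$ and $E_{\mathbf i}P'$. Each commutes with one action, hence with both. The two composites fix the generating objects and commute with the actions, so they are identities. Therefore $B\cong Q$.

By \cite[Theorem~C]{RS}, the $\mathbf u$-admissible cyclotomic Brauer algebra on $n$ strands is $\End_{\CB_{\mathbf u}}(E^nP)$. The isomorphism takes it to the graded algebra $\bigoplus_{\mathbf i,\mathbf j\in I^n}1_{\mathbf i}Q1_{\mathbf j}$. Almost all of the $1_{\mathbf i}$ with $\mathbf i\in I^n$ vanish by Lemma~\ref{finite}, and Theorem~\ref{C} follows.
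\end{proof}

\end{document}
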